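# A short elementary computation of K-theory and Ext for graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Drinen–Tomforde formulas for $K_0$, $K_1$ and $\operatorname{Ext}$ of the C\*-algebra of an arbitrary countable directed graph, starting from the defining relations. We use only the Fredholm index and the part of K-theory that precedes Bott periodicity. Condition (L) is not needed.

## 1. Introduction

Let $E=(V,E^1,r,s)$ be a nonempty countable directed graph. Let $R\subseteq V$ be the set of *regular* vertices, those $v$ with $0<|s^{-1}(v)|<\infty$. A *Toeplitz family* in a C\*-algebra consists of mutually orthogonal projections $p_v$ $(v\in V)$ and elements $t_e$ $(e\in E^1)$ with

$$t_e^*t_f=\delta_{e,f}\,p_{r(e)},\qquad p_{s(e)}t_e=t_e. \tag{1}$$

Let $\mathcal T$ be the universal C\*-algebra of such a family, and let $J$ be the closed ideal generated by the projections

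$$q_v=p_v-\sum_{s(e)=v}t_et_e^*\qquad(v\in R).$$

By definition [FLR], the graph algebra is $C^*(E)=\mathcal T/J$. We use the same letters for the generators and their images in $C^*(E)$.

Write $\mathbb Z^{(X)}=\bigoplus_X\mathbb Z$ and $\mathbb Z^X=\prod_X\mathbb Z$. Define $\Delta:\mathbb Z^{(R)}\to\mathbb Z^{(V)}$ and its transpose $\Delta^t:\mathbb Z^V\to\mathbb Z^R$ by

$$\Delta\delta_v=\sum_{s(e)=v}\delta_{r(e)}-\delta_v,\qquad (\Delta^tn)_v=\sum_{s(e)=v}n_{r(e)}-n_v .$$

If the vertex matrix is $\left(\begin{smallmatrix}B&C\\ *&*\end{smallmatrix}\right)$ with respect to $V=R\sqcup(V\setminus R)$, then $\Delta=\left(\begin{smallmatrix}B^t-I\\ C^t\end{smallmatrix}\right)$ and $\Delta^t=(B-I\ \ C)$.

**Theorem.** *For every countable graph $E$,*

$$K_0(C^*(E))\cong\operatorname{coker}\Delta,\qquad K_1(C^*(E))\cong\ker\Delta,\qquad \operatorname{Ext}(C^*(E))\cong\operatorname{coker}\Delta^t .$$

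This is [DT, Theorem 3.1], where the Ext formula is stated under Condition (L): every cycle has an exit.

### Previous proofs

For Cuntz–Krieger algebras, the formulas are due to Cuntz [C1] and Cuntz–Krieger [CK]. There are two established routes to the general case.

*Crossed products.* Raeburn and Szymański [RS] compute the K-theory for row-finite graphs. They use the AF crossed product by the gauge action and the dual Pimsner–Voiculescu sequence. This method is extended to all graphs in [BHRS] and [ES]. Tomforde [T] computes Ext for row-finite graphs with no sinks that satisfy (L), using the Cuntz–Krieger uniqueness theorem and absorption of trivial extensions. Drinen and Tomforde [DT] reduce the general case to [RS] and [T] by desingularization.

*The Toeplitz extension.* The shortest route known to me is Pimsner's [P]. He constructs a pair of representations of the Toeplitz algebra on the Fock Hilbert module, and shows by a rotation that the resulting Kasparov class is a KK-equivalence. Katsura [K, Appendix C] gives a version for K-theory that avoids KK-theory but keeps the Fock module. Cortiñas and Montero [CM] give an algebraic version using quasi-homomorphisms.

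Patterson, Sierakowski, Sims and Taylor [PSST] obtain the K-theory and K-homology of all graph algebras by Pimsner's route, without (L). They use nuclearity, a completely positive splitting, and the six-term sequences of KK-theory. See also Crisp [Cr] for index formulas in the row-finite case.

### What is new

The statement is known, including the removal of (L). The contribution is a proof with two simplifications.

1. **One homomorphism replaces Pimsner's Kasparov class.** We take a Hilbert space representation of $\mathcal T$ with room to spare, which exists by counting dimensions, and add one elementary tensor to each generator. The unperturbed representation factors through $\mathbb B(H)$, so it contributes nothing to K-theory. Computing $K_*(\mathcal T)$ then reduces to checking (1) for the three-term formula (3) below. There is no Hilbert module, quasi-homomorphism or Kasparov product.

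2. **Ext is computed one row at a time.** The invariant of an extension is the list of Fredholm indices of the rows $(t_e)_{s(e)=v}$, for $v\in R$. Infinite emitters are handled by a Gram–Schmidt induction. This needs no comparison extension, uniqueness theorem, absorption theorem, nuclearity or universal coefficient theorem. The fact that Ext is a group comes out of the proof.

The use of the Toeplitz extension and of a rotation homotopy is due to Cuntz [C2, C3] and Pimsner [P]. The algebra $A^\sharp$ below is a variant of the split extensions used in [C3, K]. Detecting Ext by Fredholm indices is the idea of [CK] and [T]. The proof uses no theorem from these papers.

## 2. Tools

We write $\mathbb B(H)$, $\mathbb K(H)$ and $\mathcal Q(H)$ for the bounded operators, the compact operators and the Calkin algebra. Hilbert spaces are separable. Homomorphisms of C\*-algebras are \*-homomorphisms and need not be unital.

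We use the following textbook facts [RLL, Chapters 3–9].

* $K_0$ and $K_1$ are homotopy invariant and split exact. They commute with $c_0$-direct sums and are additive on homomorphisms with orthogonal ranges.
* For a rank-one projection $u$, the map $A\to\mathbb K(H)\otimes A$, $a\mapsto u\otimes a$, is an isomorphism on K-theory.
* $K_0(\mathbb C)=\mathbb Z$ and $K_1(\mathbb C)=0$. If $H$ is infinite-dimensional, then $K_*(\mathbb B(H))=0$.
* An ideal $N\subseteq A$ gives an exact sequence
$$K_1(A)\to K_1(A/N)\to K_0(N)\to K_0(A)\to K_0(A/N).$$

We also use that the Fredholm index, $\operatorname{ind}X=\dim\ker X-\dim\operatorname{coker}X$, is additive under products and direct sums and invariant under compact perturbations. The next lemma is standard.

**Lemma 1.**

(a) *If an ideal $N\subseteq A$ is isomorphic to a C\*-algebra of compact operators, then every projection in $A/N$ lifts to a projection in $A$.*

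(b) *Let $X:H_1\to H_2$ be bounded, with $X^*X-1$ compact. If $\dim\ker X\le\dim\operatorname{coker}X$, then $X$ is a compact perturbation of an isometry. If equality holds, the isometry can be taken to be unitary.*

*Proof.* (a) Let $x$ be a self-adjoint lift. Since $x^2-x\in N$ has countable spectrum, so does $x$. Choose $c\in(0,1)$ outside the spectrum of $x$. Then $\chi_{(c,\infty)}(x)$ is the required lift.

(b) The operator $X$ has closed range and finite-dimensional kernel. Since $|X|-1$ is compact, $X$ is a compact perturbation of the partial isometry in its polar decomposition. Add to that partial isometry an isometry from $\ker X$ into $(\operatorname{ran}X)^\perp$. ∎

**Rows.** Let $H_v$ $(v\in V)$ be mutually orthogonal closed subspaces of $H$, with projections $P_v$. Put

$$H_v^+=\bigoplus_{s(e)=v}H_{r(e)},$$

an external direct sum, which is zero if $v$ is a sink. An operator $W_v:H_v^+\to H_v$ is a row of operators $S_e:H_{r(e)}\to H_v$. We extend these by zero to $H$.

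If every $W_v$ is an isometry, then $(P_v,S_e)$ is a Toeplitz family. If moreover $W_v$ is unitary for each $v\in R$, then this family defines a representation of $C^*(E)$.

## 3. K-theory

Let $D\subseteq\mathcal T$ be the C\*-subalgebra generated by the $p_v$.

**Proposition 2.** *All the projections $p_v$ and $q_v$ are nonzero, and the inclusion $\iota:D\to\mathcal T$ is an isomorphism on K-theory. Hence $K_1(\mathcal T)=0$, and $K_0(\mathcal T)=\mathbb Z^{(V)}$ with basis $[p_v]$.*

*Proof.* **A representation with room to spare.** Let $H=\mathbb C\xi_0\oplus\bigoplus_vH_v$, where $\xi_0$ is a unit vector and each $H_v$ is infinite-dimensional. Choose isometries $W_v:H_v^+\to H_v$ with infinite-dimensional cokernels. They give a Toeplitz family $(P_v,S_e)$, and so a representation $\pi:\mathcal T\to\mathbb B(H)$. Since $\pi(p_v)\neq0$ and $\pi(q_v)\ne0$, the first assertion holds and $D\cong c_0(V)$.

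For each $v$, choose orthonormal vectors $\xi_e$ $(s(e)=v)$ in $H_v\ominus\operatorname{ran}W_v$. For $a\in\{0\}\sqcup E^1$, let $u_a$ be the rank-one partial isometry taking $\xi_0$ to $\xi_a$. Then $u_0$ is a projection, and

$$u_a^*u_b=\delta_{a,b}\,u_0,\qquad S_e^*u_a=0,\qquad P_vu_0=0,\qquad P_{s(e)}u_e=u_e. \tag{2}$$

**An enlargement with the same K-theory.** For a C\*-algebra $A$, let $\tilde A$ be $A$ with a new unit adjoined, and put

$$A^\sharp=\mathbb B(H)\otimes1+\mathbb K(H)\otimes A\ \subseteq\ \mathbb B(H)\otimes_{\min}\tilde A .$$

This is a split extension of $\mathbb B(H)$ by the ideal $\mathbb K(H)\otimes A$. Since $K_*(\mathbb B(H))=0$, the map

$$j_A:A\to A^\sharp,\qquad j_A(a)=u_0\otimes a,$$

is an isomorphism on K-theory.

**The homotopy.** For $0\le\theta\le\pi/2$, define elements of $\mathcal T^\sharp$ by

$$
\begin{aligned}
\varphi_\theta(p_v)&=P_v\otimes1+u_0\otimes p_v,\\
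\varphi_\theta(t_e)&=S_e\otimes1+\cos\theta\;u_0\otimes t_e+\sin\theta\;u_e\otimes p_{r(e)} .
\end{aligned}\tag{3}
$$

We check that they form a Toeplitz family. The $\varphi_\theta(p_v)$ are mutually orthogonal projections. In $\varphi_\theta(t_e)^*\varphi_\theta(t_f)$ all cross terms vanish by (2), leaving

$$\delta_{e,f}\bigl(P_{r(e)}\otimes1+(\cos^2\theta+\sin^2\theta)\,u_0\otimes p_{r(e)}\bigr)=\delta_{e,f}\,\varphi_\theta(p_{r(e)}).$$

Left multiplication by $P_{s(e)}\otimes1$ fixes the first and third terms of $\varphi_\theta(t_e)$ and kills the second. Left multiplication by $u_0\otimes p_{s(e)}$ fixes the second and kills the other two. Thus (1) holds.

So (3) defines homomorphisms $\varphi_\theta:\mathcal T\to\mathcal T^\sharp$. They form a homotopy, because they are norm continuous in $\theta$ on the generators.

**The endpoints.** At $\theta=0$ we have the orthogonal sum $\varphi_0=(\pi\otimes1)+j_{\mathcal T}$. At $\theta=\pi/2$, only elements of $\tilde D$ occur in the second tensor factor. Hence $\varphi_{\pi/2}=\iota^\sharp\rho$, where $\rho:\mathcal T\to D^\sharp$ is a homomorphism and $\iota^\sharp:D^\sharp\to\mathcal T^\sharp$ is the inclusion. By the first line of (3), $\rho\iota$ is the orthogonal sum $(\pi|_D\otimes1)+j_D$.

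The maps $\pi\otimes1$ and $\pi|_D\otimes 1$ factor through $\mathbb B(H)$, so they vanish on K-theory. Therefore

$$\iota^\sharp_*\,\rho_*=(j_{\mathcal T})_*,\qquad \rho_*\,\iota_*=(j_D)_* .$$

The first equation shows that $\rho_*$ is injective, and the second that it is surjective. Hence $\iota_*=\rho_*^{-1}(j_D)_*$ is an isomorphism. ∎

Next comes the usual description of the ideal $J$.

**Lemma 3.** *$J$ is a direct sum of algebras of the form $\mathbb K(L_v)$, $v\in R$, and $q_v$ is a rank-one projection in $\mathbb K(L_v)$. Hence $K_0(J)=\mathbb Z^{(R)}$ with basis $[q_v]$.*

*Proof.* For a path $\mu=e_1\cdots e_n$ ending at $v\in R$, put $y_\mu=t_{e_1}\cdots t_{e_n}q_v$. We allow the path $v$ of length zero, with $y_v=q_v$. By (1), $t_e^*q_v=0$ for every edge $e$. Together with (1), this gives

$$y_\mu^*y_\nu=\delta_{\mu,\nu}\,q_{r(\mu)} .$$

It also shows that left multiplication by $p_w$, $t_e$ or $t_e^*$ sends each $y_\mu$ to some $y_\nu$ or to $0$.

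By the first fact, the elements $y_\mu y_\nu^*$ with $r(\mu)=r(\nu)=v$ form a system of matrix units containing $q_v\neq0$, and the systems for different $v$ are orthogonal. By the second, the closed span of all these matrix units is an ideal. This ideal lies in $J$ and contains every $q_v$, so it equals $J$. ∎

**Proof of the K-theory formulas.** In $K_0(\mathcal T)$ we have

$$[q_v]=[p_v]-\sum_{s(e)=v}[t_et_e^*]=[p_v]-\sum_{s(e)=v}[p_{r(e)}].$$

By Proposition 2 and Lemma 3, the exact sequence of the ideal $J\subseteq\mathcal T$ therefore reads

$$0\to K_1(C^*(E))\to\mathbb Z^{(R)}\xrightarrow{\ -\Delta\ }\mathbb Z^{(V)}\to K_0(C^*(E)).$$

The last map is onto, because projections lift modulo $M_n(J)\subseteq M_n(\tilde{\mathcal T})$ by Lemma 1(a). This proves both formulas, and shows that $[p_v]$ corresponds to the class of $\delta_v$. ∎

## 4. Ext

An *extension* of $A$ is a homomorphism $\tau:A\to\mathcal Q(H)$, with $H$ infinite-dimensional. It is *trivial* if it lifts to a homomorphism into $\mathbb B(H)$. Two extensions are identified if they become unitarily equivalent after adding trivial extensions. The classes form an abelian monoid $\operatorname{Ext}(A)$ under direct sum [B, §15.6]. Equivalence may be implemented by unitaries or by operators that are unitary modulo compacts; the proof covers both conventions.

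**Step 1: the index vector.** Let $\tau$ be an extension of $C^*(E)$. A *frame* for $\tau$ is a family of mutually orthogonal closed subspaces $H_v\subseteq H$ whose projections $P_v$ lift the $\tau(p_v)$. Frames exist: enumerate $V$ and apply Lemma 1(a) repeatedly, each time on the orthogonal complement of the subspaces already chosen.

Given a frame, compress a lift of $\tau(t_e)$ to an operator $X_e:H_{r(e)}\to H_{s(e)}$. This operator still lifts $\tau(t_e)$ and is unique modulo compacts. For $v\in R$, the relations of $C^*(E)$ say that the finite row

$$X_v=(X_e)_{s(e)=v}:H_v^+\to H_v$$

is unitary modulo compacts. The *index vector* of the frame is $d=(\operatorname{ind}X_v)_{v\in R}\in\mathbb Z^R$.

**Step 2: change of frame.** Suppose that $U:H\to H'$ is unitary modulo compacts and conjugates $\tau$ to $\tau'$. Take frames $(H_v)$ for $\tau$ and $(H'_v)$ for $\tau'$, with index vectors $d$ and $d'$. The compression $Y_v:H_v\to H_v'$ of $U$ is unitary modulo compacts. Put $n_v=\operatorname{ind}Y_v$. For $v\in R$,

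$$Y_vX_v\equiv X'_v\Bigl(\bigoplus_{s(e)=v}Y_{r(e)}\Bigr)\quad\text{modulo compacts.}$$

Taking indices gives

$$d-d'=\Delta^tn. \tag{4}$$

So the class of $d$ in $\operatorname{coker}\Delta^t$ is independent of the frame (take $U=1$) and invariant under unitary equivalence. It is additive under direct sums. It vanishes for a trivial extension, since a lifting homomorphism provides a frame and unitary rows $X_v$. We obtain a monoid homomorphism

$$\operatorname{Ind}:\operatorname{Ext}(C^*(E))\to\operatorname{coker}\Delta^t .$$

**Step 3: Ind is onto.** Let $d\in\mathbb Z^R$. Take $H=H_\ast\oplus\bigoplus_vH_v$ with all summands infinite-dimensional. For $v\notin R$, choose an isometry $W_v:H_v^+\to H_v$. For $v\in R$, choose an isometry or coisometry $W_v:H_v^+\to H_v$ of index $d_v$. This is possible because both spaces are infinite-dimensional.

The $P_v$ and the entries of these rows satisfy the relations of $C^*(E)$ modulo compacts. They define an extension $\sigma_d$ with index vector $d$. For $d=0$ the relations hold exactly, so $\sigma_0$ is trivial.

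**Step 4: Ind has trivial kernel.** Suppose $\operatorname{Ind}[\tau]=0$. After adding $\sigma_0$, we may assume that $\tau$ has a frame in which every $H_v$, and also $(\bigoplus_vH_v)^\perp$, is infinite-dimensional. In particular, $\tau(p_v)\ne0$ for every $v$. We show that this $\tau$ is trivial.

The index vector of the frame is $\Delta^tn$ for some $n\in\mathbb Z^V$. If $n_v\ge0$, remove $n_v$ dimensions from $H_v$. If $n_v<0$, add $|n_v|$ dimensions, using mutually orthogonal subspaces of $(\bigoplus_wH_w)^\perp$. This gives a new frame $(H_v')$, and the compression $H_v\to H'_v$ of the identity has index $n_v$. By (4), the new frame has index vector $0$. Rename it $(H_v)$.

It now suffices to lift the $\tau(t_e)$ to the entries of isometric rows $H_v^+\to H_v$ that are unitary for $v\in R$. We can treat each vertex separately.

* If $v$ is a sink, there is nothing to lift.

* If $v\in R$, then $X_v$ has index $0$. By Lemma 1(b), it is a compact perturbation of a unitary.

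* Suppose $v$ emits infinitely many edges $e_1,e_2,\dots$. Assume that for $i<k$ we have lifted the $\tau(t_{e_i})$ to isometries $S_{e_i}:H_{r(e_i)}\to H_v$ with orthogonal ranges. Put
$$F=P_v-\sum_{i<k}S_{e_i}S_{e_i}^*,\qquad X=FX_{e_k}:H_{r(e_k)}\to FH .$$
Then $X$ lifts $\tau(t_{e_k})$, so $X^*X-1$ is compact. The image of $F-XX^*$ in $\mathcal Q(H)$ dominates $\tau(t_{e_{k+1}}t_{e_{k+1}}^*)$, which is nonzero because $\tau(p_{r(e_{k+1})})\neq0$. Thus $F-XX^*$ is not compact, and $X$ has infinite-dimensional cokernel. By Lemma 1(b), $X$ is a compact perturbation of an isometry $S_{e_k}:H_{r(e_k)}\to FH$. Induction gives isometries with mutually orthogonal ranges, that is, an isometric row.

These rows define a representation of $C^*(E)$ that lifts $\tau$ on the generators, and hence everywhere. So $[\tau]=0$.

**Step 5: conclusion.** Suppose $\operatorname{Ind}a=\operatorname{Ind}b$. By Step 3, there is $c$ with $\operatorname{Ind}c=-\operatorname{Ind}a$. By Step 4, $a+c=0=b+c$, so $a=a+c+b=b$. Thus $\operatorname{Ind}$ is an isomorphism, and the Theorem is proved. ∎
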